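\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\Pv}{P_{v^\perp}}
\newcommand{\jap}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[A short proof of stability for the local kinetic Vicsek equation]{A short proof of the stability of constant equilibria in the local kinetic Vicsek equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

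\begin{abstract}
Bouin and Frouvelle proved that the kinetic Vicsek equation with local interaction is well-posed in~$H^{s,0}$ for some~$s<\frac d2$, and that its constant equilibria are stable in this space below the threshold of phase transition. We give a short proof of both theorems that uses no hypocoercive functional. One commutator identity and Duhamel's formula give the decay rate of every Fourier mode of the linearised equation. This rate is worth a quarter of a derivative in space, and the nonlinear problem then reduces to a contraction argument. The proof also gives explicit decay exponents in the whole space, and lowers the regularity required for well-posedness and stability in dimension two from~$s>\frac78$ to~$s>\frac34$.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the kinetic Vicsek equation with purely local interaction,
\begin{equation}\label{eq-vicsek}
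\partial_tf+v\cdot\nabla_xf+\nabla_v\cdot\big(f\,\Pv\J[f]\big)=\Delta_vf,\qquad \J[f]=\int_\Sp vf\dd v.
\end{equation}
The position~$x$ ranges over~$\R^d$ or over a flat torus of dimension~$d\ge2$. The velocity~$v$ ranges over the unit sphere~$\Sp\subset\R^d$, which carries its uniform probability measure, and~$\Pv$ is the projection onto the tangent space at~$v$. The equation describes particles that move at unit speed, turn towards the local momentum~$\J[f]$ and undergo angular diffusion.

The model goes back to~\cite{Vicsek}, and its kinetic form to~\cite{DM}. With~$\J[f]$ averaged in space against a kernel, it is a mean-field limit~\cite{BCC}, and~\eqref{eq-vicsek} arises when the kernel shrinks to a point. Every constant~$\rho$ is a steady state. Among spatially homogeneous solutions, it loses its stability when~$\rho$ crosses the value~$d$, see~\cite{FL}. Bouin and Frouvelle~\cite{BF} showed that stability for~$\rho<d$ persists under inhomogeneous perturbations, even ones too rough to be bounded in~$x$. They work in the space~$H^{s,0}$ of functions that are~$H^s$ in~$x$ and~$L^2$ in~$v$, whose norm we write~$\|\cdot\|_s$. Our purpose is to give a short proof of their two main theorems. The first one concerns the Cauchy problem.

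\begin{theorem}\label{thm-local}
Let~$s>\frac d2-\frac14$ and~$M>0$. There is a time~$T_M\in(0,1]$, depending only on~$d$,~$s$ and~$M$, such that for every~$f^0$ with~$\|f^0\|_s\le M$, equation~\eqref{eq-vicsek} has a unique weak solution~$f\in C([0,T_M],H^{s,0})$ starting from~$f^0$. It depends on~$f^0$ in a Lipschitz way. If~$d\ge3$, or if~$d=2$ and~$s>\frac78$, then for~$0<t\le T_M$,
\begin{equation}\label{eq-smoothing}
\|\nabla_vf(t)\|_s\le\frac{C}{t^{1/2}}\|f^0\|_s,\qquad
\|\Pv\nabla_xf(t)\|_s\le\frac{C}{t^{3/2}}\|f^0\|_s,\qquad
\|\nabla_xf(t)\|_s\le\frac{C}{t^{2}}\|f^0\|_s,
\end{equation}
where~$C$ depends only on~$d$ and~$s$.
\end{theorem}

The second one is the stability result.

\begin{theorem}\label{thm-stability}
Let~$s>\frac d2-\frac14$ and~$\rho<d$. Let~$\epsilon=\frac12$ if~$d\ge3$, and fix any~$\epsilon\in(0,\frac12)$ if~$d=2$. There are~$\eta,C>0$, depending only on~$d$,~$\rho$,~$s$ and~$\epsilon$, with the following property. If~$\|g^0\|_s\le\eta$, then~\eqref{eq-vicsek} has a unique global weak solution~$f=\rho+g$ with~$g\in C([0,\infty),H^{s,0})$ and~$g(0)=g^0$. For all~$t\ge0$ it satisfies~$\|g(t)\|_s\le C\|g^0\|_s$, together with the estimates below.
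\begin{enumerate}[label=(\roman*)]
\item On a flat torus, if~$g^0$ has zero average, then~$\|g(t)\|_s\le Ce^{-\lambda t}\|g^0\|_s$, where~$\lambda>0$ does not depend on~$g^0$.
\item On~$\R^d$, with~$\mathcal M=\int_{\R^d\times\Sp}|x|^2(g^0)^2\dd x\dd v$,
\[\|g(t)\|_s\le C\|g^0\|_s\Big(1+\frac{\|g^0\|_s^2}{\|g^0\|_s^2+\mathcal M}\,t\Big)^{-\epsilon}.\]
\item On~$\R^d$, if~$g^0\in L^1_xL^2_v$, then~$\|g(t)\|_s\le C(1+t)^{-d/4}\big(\|g^0\|_s+\|g^0\|_{L^1_xL^2_v}\big)$.
\end{enumerate}
\end{theorem}

In the periodic case the torus is fixed and the constants may depend on it, as they do in~\cite{BF} through the Poincar\'e inequality. No compactness argument is used, so all constants are computable.

These statements contain Theorems~1.2 and~1.3 of~\cite{BF}, and go further in three respects. In dimension two, well-posedness and stability hold for~$s>\frac34$ rather than~$s>\frac78$. The exponent~$\epsilon$ is explicit and independent of~$\rho$, whereas in~\cite{BF} it is determined by the constants of an energy inequality. Finally,~(iii) gives the decay rate of the heat equation, although we never propagate an~$L^1$ bound.

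The proof in~\cite{BF} follows Villani~\cite{Villani} and H\'erau~\cite{Herau}. It builds an energy with cross terms and five tuned time-dependent coefficients, at three levels of regularity, and estimates the cubic term produced by each component. The decay in~$\R^d$ then comes from a second order differential inequality involving a spatial moment. Here the only energy identity is the one in~$L^2$. For a function~$q(t)$, the vector field
\[q'(t)\,v\wedge\nabla_v+q(t)\,v\wedge\nabla_x\]
almost commutes with the linearised equation. If it vanishes initially, Duhamel's formula bounds its action on a solution in terms of the energy dissipated so far. The choices~$q=t^2$ and~$q=t^3$ then show that the Fourier mode~$\xi$ decays at the rate
\begin{equation}\label{eq-Lambda}
\Lambda(\xi)=|\xi|^2\jap\xi^{-3/2},\qquad\jap\xi=(1+|\xi|^2)^{1/2}.
\end{equation}
One computation covers all frequencies, all dimensions and all~$\rho<d$. Since~$\Lambda\simeq|\xi|^{1/2}$ at high frequency, solutions gain a quarter of a derivative in~$L^2$ in time. This places~$\J[g]$ in~$L^2_tH^m_x$ with~$m>\frac d2$, so that the nonlinearity is handled by a product of Sobolev functions. Since~$\Lambda\simeq|\xi|^2$ at low frequency, solutions decay like those of the heat equation. Theorem~\ref{thm-stability} needs nothing more. The estimates~\eqref{eq-smoothing} come from a second use of the same vector field.

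Several of these ingredients have a history. Vector fields of the above form were introduced on~$\Sp^2$ by Coti Zelati, Dietert and G\'erard-Varet~\cite{CZDGV}, who combine them with a hypocoercive functional to prove mixing estimates; Gu and He~\cite{GH} use them for a nonlocal Vicsek model. Letting the field vanish at the initial time is a deterministic version of the control used in Bismut formulas for degenerate diffusions, as in Guillin and Wang~\cite{GW}. Deducing decay from a lower bound on the dissipation over a fixed time is classical~\cite{Haraux}. The two regimes in~\eqref{eq-Lambda} are those of Taylor dispersion and enhanced dissipation, see~\cite{CZG,AO,CZDGV}. For the equation without alignment, Loher, Mooney and Mouhot~\cite{LMM} recently obtained this rate in total variation, in every dimension and with rough coefficients, by a cancellation argument resting on the Harnack inequality. Thus we claim no novelty for the rate itself, only for its short derivation and its use in the nonlinear problem. The exponential Fourier weight of Section~\ref{sec-local} is the device of Foias and Temam~\cite{FT}. The passage from mode estimates to algebraic decay is in the spirit of~\cite{BDMMS,GuoWang}. From~\cite{BF} we borrow the notation~$\op A,\op S,\op T$ and the idea that moments in velocity are controlled by~$\Pv\nabla_xf$, but we use none of its results.

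Section~\ref{sec-linear} contains the linear theory. Theorem~\ref{thm-local} is proved in Section~\ref{sec-local} and Theorem~\ref{thm-stability} in Section~\ref{sec-stability}, which does not use Subsections~\ref{subsec-existence} and~\ref{subsec-smoothing}. Two elementary inequalities on the sphere are proved in Appendix~\ref{sec-appendix}.

\subsection{Notation and calculus on the sphere}
We write~$\|\cdot\|$ and~$\langle\cdot,\cdot\rangle$ for the norm and the scalar product of~$L^2(\Sp)$, and~$\hat g$ for the Fourier transform in~$x$. We set
\[\|g\|_\sigma^2=\int\jap\xi^{2\sigma}\|\hat g(\xi,\cdot)\|^2\dd\xi,\]
where the integral is a sum in the periodic case. This norm is equivalent to the one in~\cite{BF}, and we also use it for functions of~$x$ alone. We abbreviate~$L^p(I,H^{\sigma,0})$ to~$L^p_IH^\sigma$. The constants implied by~$\lesssim$ and~$\simeq$ depend only on the fixed parameters of the problem, and never on time, frequency or data.

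For a constant vector~$\cJ$ we have~$\nabla_v(v\cdot\cJ)=\Pv\cJ$ and~$\Delta_v(v\cdot\cJ)=-(d-1)\,v\cdot\cJ$. Hence~$(d-1)\J[u]=\int_\Sp\nabla_vu\dd v$, and
\begin{equation}\label{eq-J}
|\J[u]|\le\min\big(\|u\|,\|\nabla_vu\|\big).
\end{equation}
For~$i<j$, let~$R_{ij}$ be the antisymmetric matrix given by~$R_{ij}v=v_ie_j-v_je_i$, and let
\[\op T=v\cdot\nabla_x,\qquad\op A_{ij}=R_{ij}v\cdot\nabla_v,\qquad\op S_{ij}=R_{ij}v\cdot\nabla_x.\]
We denote by~$\op A$ and~$\op S$ the families~$(\op A_{ij})$ and~$(\op S_{ij})$, and read identities between them componentwise. The~$\op A_{ij}$ generate the rotations of~$\Sp$. Lagrange's identity~$\sum_{i<j}|R_{ij}v\cdot z|^2=|\Pv z|^2$ and a direct computation give
\begin{equation}\label{eq-AS}
|\op Ag|=|\nabla_vg|,\qquad|\op Sg|=|\Pv\nabla_xg|,\qquad[\op A,\op T]=\op S,\qquad[\op S,\op T]=0.
\end{equation}

\section{The linearised equation: decay and gain of regularity}\label{sec-linear}

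Fix~$\rho<d$. For~$f=\rho+g$, equation~\eqref{eq-vicsek} reads
\begin{equation}\label{eq-g}
\op Pg=-\nabla_v\cdot\big(g\,\Pv\J[g]\big),\qquad\text{where}\quad\op P=\partial_t+\op T-\op L,\quad\op Lg=\Delta_vg+(d-1)\rho\,v\cdot\J[g].
\end{equation}
Since~$\J[v\cdot\cJ]=\cJ/d$, the operator~$\op L$ acts as~$(1-\frac\rho d)\Delta_v$ on spherical harmonics of degree one, and as~$\Delta_v$ on those of any other degree. Therefore it is selfadjoint, commutes with~$\op A$, and satisfies
\begin{equation}\label{eq-coercive}
-\langle\op Lu,u\rangle\simeq\|\nabla_vu\|^2.
\end{equation}
This is the only place where the assumption~$\rho<d$ enters.

At frequency~$\xi$, the operator~$\op L-\op T$ becomes~$\op L_\xi=\op L-iv\cdot\xi$. It is a bounded perturbation of~$\Delta_v$, so the usual variational theory of parabolic equations applies. Given~$u^0\in L^2(\Sp)$ and a tangent field~$\Phi\in L^2_tL^2_v$, the problem~$\partial_tu=\op L_\xi u+\nabla_v\cdot\Phi$, $u(0)=u^0$, has a unique solution in~$C_tL^2_v\cap L^2_tH^1_v$ on bounded intervals, and
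\begin{equation}\label{eq-energy}
\frac12\frac{\mathrm d}{\mathrm dt}\|u\|^2=\langle\op Lu,u\rangle-\operatorname{Re}\langle\Phi,\nabla_vu\rangle.
\end{equation}
In particular~$e^{t\op L_\xi}$ is a contraction. Its adjoint is~$e^{t\op L_{-\xi}}$.

\subsection{A time-dependent vector field}

\begin{lemma}\label{lem-commutator}
For a smooth function~$q(t)$, the operator~$\op Z_q=q'\op A+q\op S$ satisfies
\begin{equation}\label{eq-commutator}
[\op P,\op Z_q]=q''\op A-q\,[\op L,\op S].
\end{equation}
Moreover, at frequency~$\xi$, we have~$\|[\op L,\op S]u\|\lesssim|\xi|\,(\|\nabla_vu\|+\|u\|)$.
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem-commutator}}]
By~\eqref{eq-AS}, we have~$[\op P,q'\op A]=q''\op A-q'\op S$ and~$[\op P,q\op S]=q'\op S-q[\op L,\op S]$, and we add these identities. At frequency~$\xi$, the operator~$\op S_{ij}$ is the multiplication by~$ib$, with~$b=R_{ij}v\cdot\xi$. The bound follows from~$[\Delta_v,b]u=2\nabla_vb\cdot\nabla_vu-(d-1)bu$, from~$|b|,|\nabla_vb|\le|\xi|$, and from the boundedness of~$\op L-\Delta_v$.
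\end{proof}

\subsection{Decay of a Fourier mode}

The next proposition is the core of the paper.

\begin{proposition}\label{prop-decay}
There is~$c\in(0,1]$ such that~$\|e^{t\op L_\xi}u^0\|\lesssim e^{-c\Lambda(\xi)t}\|u^0\|$ for all~$\xi\in\R^d$,~$t\ge0$ and~$u^0\in L^2(\Sp)$.
\end{proposition}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop-decay}}]
We may assume that~$k=|\xi|>0$ and that~$u^0$ is smooth with~$\|u^0\|=1$. Let~$u(t)=e^{t\op L_\xi}u^0$, and set
\[\tau=\delta\jap\xi^{-1/2},\qquad D^2=\int_0^\tau\|\nabla_vu\|^2\dd t,\]
where~$\delta\in(0,1]$ is to be chosen. Note that~$\tau\le1$ and~$\tau^2k\le1$. Until~$\delta$ is fixed, constants do not depend on it.

Take~$q(t)=\tau^{1-n}t^n$ with~$n=2$ or~$n=3$. Then~$\op Z_qu$ vanishes at~$t=0$ and solves the equation of~$u$ with the source~$[\op P,\op Z_q]u$. As the semigroup is a contraction, Duhamel's formula and Lemma~\ref{lem-commutator} give
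\[\|n\op Au(\tau)+\tau\op Su(\tau)\|\lesssim\int_0^\tau\Big(\frac1\tau\|\nabla_vu\|+\tau k\big(\|\nabla_vu\|+1\big)\Big)\dd t\lesssim\tau^{-1/2}D+\tau^2k.\]
Since this holds for two values of~$n$, both~$\|\op Au(\tau)\|$ and~$\tau\|\op Su(\tau)\|$ obey the same bound. Now~$|\op Su|=k\,\omega|u|$, where~$\omega=|\Pv\xi|/k$. We apply the uncertainty inequality~\eqref{eq-uncertainty} with~$h=\tau^{1/2}$, and use~$\tau^{1/2}\le\tau^{-3/2}k^{-1}$:
\[\|u(\tau)\|\lesssim\tau^{1/2}\|\op Au(\tau)\|+\frac{\|\op Su(\tau)\|}{\tau^{1/2}k}\lesssim\frac{\tau^{-1/2}D+\tau^2k}{\tau^{3/2}k}=\frac{D}{\tau^2k}+\tau^{1/2}.\]
We fix~$\delta$ so small that this implies~$\|u(\tau)\|^2\le\frac12+CD^2/(\tau^2k)^2$.

On the other hand,~$1-\|u(\tau)\|^2\simeq D^2$ by~\eqref{eq-coercive} and~\eqref{eq-energy}. Adding the two relations gives~$\frac12\lesssim D^2/(\tau^2k)^2$, that is,~$D^2\gtrsim\tau^4k^2=\delta^3\Lambda(\xi)\tau$. Hence, for some~$c\in(0,1]$,
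\[\|u(\tau)\|^2\le1-2c\Lambda(\xi)\tau\le e^{-2c\Lambda(\xi)\tau}.\]
We iterate this bound on the operator~$e^{\tau\op L_\xi}$. The last incomplete step costs at most a factor~$e^{c\Lambda(\xi)\tau}\le e$.
\end{proof}

\subsection{Estimates with a source term}

From now on,~$c$ is the constant of Proposition~\ref{prop-decay}. We regard~$\Lambda$ and~$\op E_t=e^{ct\Lambda/4}$ as Fourier multipliers in~$x$, and write~$\op Eg$ for~$t\mapsto\op E_tg(t)$. For an interval~$I$, let~$\cX^\sigma_I$ be the Banach space of those~$g\in C(I,H^{\sigma,0})$ for which
\[\|g\|_{\cX^\sigma_I}=\|g\|_{L^\infty_IH^\sigma}+\|\nabla_vg\|_{L^2_IH^\sigma}+\|\Lambda^{1/2}g\|_{L^2_IH^\sigma}\]
is finite. Since~$|\xi|^{1/2}|\xi|^2\jap\xi^{-2}\le\Lambda(\xi)\le|\xi|^{1/2}$, we have
\begin{equation}\label{eq-Lambda-bounds}
|\xi|^{1/2}-1\le\Lambda(\xi)\le|\xi|^{1/2},\qquad\jap\xi^{1/2}\le2+\Lambda(\xi).
\end{equation}
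The norm of~$\cX^\sigma_I$ therefore encodes a gain of regularity, in two forms:
\begin{align}
\|\J[g]\|_{L^2_IH^{\sigma+1/4}}&\lesssim\|g\|_{\cX^\sigma_I}&&\text{for every }I,\label{eq-gain-J}\\
\|g\|_{L^2_IH^{\sigma+\theta}}&\lesssim|I|^{\frac12-2\theta}\|g\|_{\cX^\sigma_I}&&\text{if }|I|\le1\text{ and }0\le\theta\le\tfrac14.\label{eq-gain-g}
\end{align}
The first follows from~\eqref{eq-J}, which gives~$\jap\xi^{1/2}|\J[u]|^2\le2\|\nabla_vu\|^2+\Lambda\|u\|^2$. The second follows from~$(|I|\jap\xi^{1/2})^{4\theta}\le3+|I|\Lambda$.

By a weak solution we mean a function of~$L^2_{\rm loc}(I,H^{0,0})$ that satisfies the equation and the initial condition against test functions.

\begin{proposition}\label{prop-source}
Let~$\sigma\ge0$, and let~$I$ be~$[0,T]$ or~$[0,\infty)$. Let~$g^0\in H^{\sigma,0}$, let~$F\in L^2_IH^\sigma$ be tangent to~$\Sp$, and let~$G\in L^1_IH^\sigma$. The problem~$\op Pg=\nabla_v\cdot F+G$, $g(0)=g^0$, has a unique weak solution, and
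\begin{equation}\label{eq-linear}
\|g\|_{\cX^\sigma_I}\lesssim\|g^0\|_\sigma+\|F\|_{L^2_IH^\sigma}+\|G\|_{L^1_IH^\sigma}.
\end{equation}
When~$G=0$, we also have
\begin{gather}
\|\hat g(t,\xi)\|^2\lesssim e^{-c\Lambda(\xi)t}\|\hat g^0(\xi)\|^2+\int_0^te^{-c\Lambda(\xi)(t-r)}\|\hat F(r,\xi)\|^2\dd r,\label{eq-mode}\\
\|\op Eg\|_{\cX^\sigma_I}\lesssim\|g^0\|_\sigma+\|\op EF\|_{L^2_IH^\sigma}.\label{eq-weighted}
\end{gather}
\end{proposition}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop-source}}]
After a cut-off in~$\xi$, the operator~$\op P$ is a bounded perturbation of~$\partial_t-\Delta_v$, so uniqueness follows from Gr\"onwall's lemma. Assume first that~$G=0$. We solve the equation for each~$\xi$, and write~$u=\hat g(\cdot,\xi)$ and~$\Phi=\hat F(\cdot,\xi)$. For~$\varphi\in L^2(\Sp)$, let~$\psi(r)=e^{r\op L_{-\xi}}\varphi$. Differentiating~$r\mapsto\langle u(r),\psi(t-r)\rangle$, we get
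\[\langle u(t),\varphi\rangle=\langle u(0),\psi(t)\rangle-\int_0^t\langle\Phi(r),\nabla_v\psi(t-r)\rangle\dd r.\]
By~\eqref{eq-energy}, an integration by parts and Proposition~\ref{prop-decay},
\[\int_0^te^{c\Lambda r}\|\nabla_v\psi\|^2\dd r\lesssim-\int_0^te^{c\Lambda r}\frac{\mathrm d}{\mathrm dr}\|\psi\|^2\dd r\le\|\varphi\|^2+c\Lambda\int_0^te^{c\Lambda r}\|\psi\|^2\dd r\lesssim\|\varphi\|^2.\]
The Cauchy--Schwarz inequality now gives~\eqref{eq-mode}.

Let~$\mu$ be~$0$ or~$c\Lambda/4$, and set~$u_\mu=e^{\mu t}u$ and~$\Phi_\mu=e^{\mu t}\Phi$. Then~\eqref{eq-mode} holds for~$u_\mu$ and~$\Phi_\mu$ with~$c/2$ in place of~$c$. By Fubini's theorem,
\[\sup_I\|u_\mu\|^2+\Lambda\int_I\|u_\mu\|^2\dd t\lesssim\|u(0)\|^2+\int_I\|\Phi_\mu\|^2\dd t.\]
The integral~$\int_I\|\nabla_vu_\mu\|^2\dd t$ obeys the same bound, by the identity~\eqref{eq-energy} for~$u_\mu$, whose additional term~$\mu\|u_\mu\|^2$ has just been estimated. Integrating against~$\jap\xi^{2\sigma}\dd\xi$ yields~\eqref{eq-weighted}, as well as~\eqref{eq-linear} for~$G=0$. Continuity in time follows by dominated convergence. Finally, the contribution of~$G$ is the integral over~$r$ of the solutions starting from~$G(r)$ at time~$r$, and it is bounded by Minkowski's inequality.
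\end{proof}

\section{Well-posedness and regularisation in \texorpdfstring{$H^{s,0}$}{H(s,0)}}\label{sec-local}

Let~$s>\frac d2-\frac14$. We fix~$\theta\in(0,\frac14)$ such that~$m=s+\theta>\frac d2$. Note that~$s>\theta$.

\subsection{Products and uniqueness}

\begin{lemma}\label{lem-product}
For functions~$\cJ(x)$ and~$h(x,v)$, we have
\begin{gather}
\|\cJ h\|_0\lesssim\min\big(\|\cJ\|_\theta\|h\|_s,\ \|\cJ\|_s\|h\|_\theta\big),\label{eq-product0}\\
\|\op E_t(\cJ h)\|_s\lesssim\|\op E_t\cJ\|_m\|\op E_th\|_s\qquad\text{for }0\le t\le1.\label{eq-product}
\end{gather}
In particular~$\|\cJ h\|_s\lesssim\|\cJ\|_m\|h\|_s$.
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem-product}}]
We have~$\|\widehat{\cJ h}\|\lesssim\alpha*\beta$, with~$\alpha=|\hat\cJ|$ and~$\beta=\|\hat h\|$. Let~$\frac1{p_1}=\frac12+\frac\theta{2m}$ and~$\frac1{p_2}=\frac12+\frac s{2m}$. As~$\jap\xi^{-2m}$ is integrable, the inequalities of Young and H\"older give
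\[\|\alpha*\beta\|_{L^2}\le\|\alpha\|_{L^{p_1}}\|\beta\|_{L^{p_2}}\lesssim\|\jap\xi^\theta\alpha\|_{L^2}\|\jap\xi^s\beta\|_{L^2}.\]
The roles of~$\alpha$ and~$\beta$ may be exchanged, whence~\eqref{eq-product0}. Next,~$\jap\xi^s(\alpha*\beta)\lesssim(\jap\xi^s\alpha)*\beta+\alpha*(\jap\xi^s\beta)$. We bound the first term by the previous display, and the second by using~$\|\alpha\|_{L^1}\lesssim\|\jap\xi^m\alpha\|_{L^2}$. This proves~\eqref{eq-product} for~$t=0$. By~\eqref{eq-Lambda-bounds},~$\Lambda(\xi+\xi')\le\Lambda(\xi)+\Lambda(\xi')+2$, so for~$t\le1$ the weight~$\op E_t$ can be distributed over~$\alpha$ and~$\beta$ at the cost of a constant.
\end{proof}

By~\eqref{eq-product0}, the nonlinear term makes sense for every~$g\in C(I,H^{s,0})$.

\begin{lemma}\label{lem-uniqueness}
Let~$\rho<d$. Two weak solutions~$g_1,g_2\in C([0,T],H^{s,0})$ of~\eqref{eq-g} with the same initial value coincide.
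\end{lemma}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem-uniqueness}}]
Let~$K$ be a bound for~$\|g_1\|_s+\|g_2\|_s$. The difference~$h=g_1-g_2$ solves~$\op Ph=\nabla_v\cdot F$, with~$F=-\Pv(g_1\J[h]+h\J[g_2])$, and~$\|F\|_0\lesssim K\|h\|_\theta$ by~\eqref{eq-product0}. On~$I=[0,t]$ with~$t\le\min(1,T)$, the estimates~\eqref{eq-linear} and~\eqref{eq-gain-g} show that~$\|h\|_{\cX^0_I}$ is finite and that~$\|h\|_{\cX^0_I}\lesssim Kt^{\frac12-2\theta}\|h\|_{\cX^0_I}$. So~$h$ vanishes on an interval whose length depends only on~$K$, and we repeat the argument.
\end{proof}

Solutions will be constructed as follows. Let~$y$ solve~$\op Py=0$ with~$y(0)=g^0$, and let~$\op B(g,h)$ be the solution of~$\op P\op B(g,h)=-\nabla_v\cdot(h\Pv\J[g])$ that vanishes at~$t=0$. Equation~\eqref{eq-g} then becomes
\begin{equation}\label{eq-fixed-point}
g=y+\op B(g,g).
\end{equation}
Suppose that, in some Banach space,~$\op B$ has norm at most~$K$ and~$y$ has norm at most~$\frac1{8K}$. Then the right-hand side is a~$\frac12$-contraction of the ball of radius~$\frac1{4K}$. Its fixed point is a~$2$-Lipschitz function of~$y$, and vanishes when~$y=0$.

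\subsection{Existence and dependence on the initial condition}\label{subsec-existence}

In the rest of this section we take~$\rho=0$, so that~$g=f$ and~$\op L=\Delta_v$, and we write~$N=\|f^0\|_s\le M$. Let~$I=[0,T]$ with~$T\le1$. By~\eqref{eq-product} and~\eqref{eq-gain-g},
\[\|\op E(\J[f]h)\|_{L^2_IH^s}\lesssim\|\op Ef\|_{L^2_IH^m}\|\op Eh\|_{L^\infty_IH^s}\lesssim T^{\frac12-2\theta}\|\op Ef\|_{\cX^s_I}\|\op Eh\|_{\cX^s_I}.\]
For the norm~$f\mapsto\|\op Ef\|_{\cX^s_I}$, the estimate~\eqref{eq-weighted} thus shows that~$y$ has norm~$\lesssim N$ and that~$\op B$ has norm~$\lesssim T^{\frac12-2\theta}$. We can therefore solve~\eqref{eq-fixed-point} as soon as~$MT^{\frac12-2\theta}\le c_0$, for a small constant~$c_0$. The solution is a Lipschitz function of~$f^0$ and satisfies
\begin{equation}\label{eq-gevrey}
\|\op Ef\|_{\cX^s_I}+\|\op EF\|_{L^2_IH^s}\lesssim N,\qquad\text{where }F=-f\,\Pv\J[f].
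\end{equation}
Together with Lemma~\ref{lem-uniqueness}, this proves Theorem~\ref{thm-local} apart from~\eqref{eq-smoothing}.

\subsection{Short-time estimates: end of the proof of Theorem~\ref{thm-local}}\label{subsec-smoothing}

Assume now that~$d\ge3$ or~$s>\frac78$. We can then choose~$\theta$, along with an exponent~$\kappa$, so that
\[4\theta<\kappa<\min\big(1,\tfrac{d-1}2\big).\]
We set~$\gamma=\frac\kappa2-2\theta$, which lies in~$(0,\frac12-2\theta)$, and~$T_M=\min(1,(c_1/M)^{1/\gamma})$, with~$c_1\le c_0$ to be fixed below. Let~$0<t\le T_M$, and from now on let~$I=[\frac t2,t]$.

For~$r\in I$ and~$0\le\sigma\le2$, we have~$t^{2\sigma}\jap\xi^\sigma\le(2+t\Lambda)^{2\sigma}\lesssim e^{cr\Lambda/4}$. Hence~\eqref{eq-gevrey} gives
\begin{equation}\label{eq-x-smoothing}
\|f\|_{\cX^{s+\sigma}_I}+\|F\|_{L^2_IH^{s+\sigma}}\lesssim t^{-2\sigma}N\qquad(0\le\sigma\le2).
\end{equation}
The case~$\sigma=1$ contains the third estimate of~\eqref{eq-smoothing}.

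For the other two, let~$w=\op Z_qf$, with~$q(r)=t^{1-n}(r-\frac t2)^n$ and~$n\in\{2,3\}$. Then~$w$ vanishes at time~$\frac t2$, and on~$I$ we have~$|q|\lesssim t$, $|q'|\lesssim1$ and~$|q''|\lesssim t^{-1}$. To find the equation of~$w$, write~$\cJ=\J[f]$ and drop the indices~$ij$. The expression~$\nabla_v\cdot(f\nabla_v\phi)$ is equivariant under rotations, and~$\op A(v\cdot\cJ)=-v\cdot R\cJ$. This gives the first identity below, and the second is the Leibniz rule:
\[\op A\,\nabla_v\cdot F=-\nabla_v\cdot\Pv\big((\op Af)\cJ-fR\cJ\big),\qquad\op S\,\nabla_v\cdot F=\nabla_v\cdot\op SF-\sum_\ell\nabla_v(Rv)_\ell\cdot\partial_{x_\ell}F.\]
Combining them with~\eqref{eq-commutator}, we obtain~$\op Pw=\nabla_v\cdot\widetilde F+G$ in the sense of distributions, where
\[\widetilde F=-\Pv\big(w\cJ-q'fR\cJ+qf\,\op S\cJ\big),\qquad G=q''\op Af-q[\Delta_v,\op S]f-q\sum_\ell\nabla_v(Rv)_\ell\cdot\partial_{x_\ell}F.\]
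By Lemma~\ref{lem-commutator} and~\eqref{eq-x-smoothing},
\[\|G\|_{L^1_IH^s}\le t^{1/2}\|G\|_{L^2_IH^s}\lesssim t^{1/2}\big(t^{-1}+t\cdot t^{-2}\big)N\lesssim t^{-1/2}N.\]
The bound~\eqref{eq-x-smoothing} also shows that~$w\in L^2_IH^s$ and~$\cJ\in L^\infty_IH^{m+1}$, so that~$\widetilde F\in L^2_IH^s$. By Proposition~\ref{prop-source}, the quantity~$W=\|w\|_{\cX^s_I}$, which includes all the components of~$w$, is finite. Using Lemma~\ref{lem-product} in~\eqref{eq-linear}, we get
\begin{equation}\label{eq-W}
W\lesssim t^{-1/2}N+\|\cJ\|_{L^2_IH^m}(W+N)+N\|q\nabla_x\cJ\|_{L^2_IH^m}.
\end{equation}

Here~$\|\cJ\|_{L^2_IH^m}\lesssim t^{\frac12-2\theta}N\le t^\gamma M$, by~\eqref{eq-gain-g}. For the last term, we apply~\eqref{eq-moment} with~$h=t^{1/2}$ to~$|\xi|\hat f(\xi)$, and obtain~$\|\nabla_x\cJ\|_m\lesssim t^{\kappa/2}(\|f\|_{m+1}+t^{-1/2}\|\op Sf\|_m)$. Since~$q\op Sf=w-q'\op Af$, it follows that
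\begin{align*}
\|q\nabla_x\cJ\|_{L^2_IH^m}&\lesssim t^{\kappa/2}\Big(t\,\|f\|_{L^2_IH^{m+1}}+t^{-1/2}\|w\|_{L^2_IH^m}+t^{-1/2}\|\nabla_vf\|_{L^2_IH^m}\Big)\\
&\lesssim t^{\kappa/2}\Big(t^{\frac32}\,t^{-2-2\theta}N+t^{-2\theta}W+t^{-\frac12-2\theta}N\Big)\lesssim t^\gamma\big(W+t^{-1/2}N\big),
\end{align*}
where we used~\eqref{eq-gain-g} for~$w$ and~\eqref{eq-x-smoothing} for~$f$. As~$Mt^\gamma\le c_1$, the inequality~\eqref{eq-W} becomes
\[W\lesssim t^{-1/2}N+c_1\big(W+t^{-1/2}N\big).\]
For~$c_1$ small, depending only on~$d$ and~$s$, this gives~$W\lesssim t^{-1/2}N$.

At time~$t$, the function~$w$ equals~$\op Af+\frac t4\op Sf$ if~$n=2$, and~$\frac34\op Af+\frac t8\op Sf$ if~$n=3$. These two combinations are independent, so~$\|\op Af(t)\|_s+t\|\op Sf(t)\|_s\lesssim t^{-1/2}N$. In view of~\eqref{eq-AS}, this completes the proof of Theorem~\ref{thm-local}.\qed

\section{Nonlinear stability below the threshold}\label{sec-stability}

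We return to an arbitrary~$\rho<d$ and prove Theorem~\ref{thm-stability}.

\subsection{Global existence}

Let~$I=[0,\infty)$. Since~$m\le s+\frac14$, Lemma~\ref{lem-product} and~\eqref{eq-gain-J} give
\[\|\J[g]h\|_{L^2_IH^s}\lesssim\|\J[g]\|_{L^2_IH^m}\|h\|_{L^\infty_IH^s}\lesssim\|g\|_{\cX^s_I}\|h\|_{\cX^s_I}.\]
By~\eqref{eq-linear}, the map~$\op B$ is bounded on~$\cX^s_I$, and~$\|y\|_{\cX^s_I}\lesssim\|g^0\|_s$. For~$\eta$ small, equation~\eqref{eq-fixed-point} therefore has a solution with~$\|g\|_{\cX^s_I}\lesssim\|g^0\|_s$, and it is unique by Lemma~\ref{lem-uniqueness}. Setting~$\cN(t)=\|g(t)\|_s^2$ and~$j(t)=\|\J[g(t)]\|_m^2$, we have
\begin{equation}\label{eq-j}
\sup_{t\ge0}\cN(t)+\int_0^\infty j(t)\dd t\lesssim\|g^0\|_s^2\le\eta^2.
\end{equation}

\subsection{Decay in large time}

We shall deduce from~\eqref{eq-mode} an inequality of the form
\begin{equation}\label{eq-volterra}
\cN(t)\le C_0\,\cN_0(t)+C_0\int_0^tK(t-r)\,j(r)\,\cN(r)\dd r,
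\end{equation}
with~$C_0$ independent of the data. Using~\eqref{eq-j}, we decrease~$\eta$ so that~$C_0\int_0^\infty j\le\frac12$. Let~$\phi$ be a positive continuous function such that~$\phi(t)K(t-r)\le\phi(r)$ for~$0\le r\le t$. Multiply~\eqref{eq-volterra} by~$\phi(t)$ and take the supremum over~$[0,T]$. The last term is absorbed, and letting~$T\to\infty$ gives
\begin{equation}\label{eq-absorb}
\sup_{t\ge0}\phi\,\cN\le2C_0\sup_{t\ge0}\phi\,\cN_0.
\end{equation}
It remains to identify~$K$ and~$\cN_0$. The source~$F=-g\Pv\J[g]$ satisfies, by Lemma~\ref{lem-product} and the Cauchy--Schwarz inequality in~$x$,
\begin{equation}\label{eq-F}
\|F\|_s^2+\|F\|_{L^1_xL^2_v}^2\lesssim j\,\cN.
\end{equation}

\emph{The torus.} The function~$\Lambda$ is bounded below on the nonzero frequencies. The mode~$\hat g(t,0)$ has zero mean on~$\Sp$ for all~$t$, because the average of~$g$ is conserved. By~\eqref{eq-energy} and the Poincar\'e inequality on~$\Sp$, this mode satisfies~\eqref{eq-mode} with a positive constant in place of~$\Lambda(0)$. Summing over~$\xi$, we obtain~\eqref{eq-volterra} with~$K(t)=e^{-2\lambda t}$ and~$\cN_0(t)=e^{-2\lambda t}\|g^0\|_s^2$, for some~$\lambda>0$. The choice~$\phi(t)=e^{2\lambda t}$ proves~(i).

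\emph{The whole space.} Let~$\mathcal K_t(h)=\int\jap\xi^{2s}e^{-c\Lambda(\xi)t}\|\hat h(\xi)\|^2\dd\xi$. We have~$\Lambda\gtrsim\min(1,|\xi|^2)$. Splitting the integral at~$|\xi|=1$, and using~$\|\hat h(\xi)\|\lesssim\|h\|_{L^1_xL^2_v}$ at low frequency, we get
\begin{equation}\label{eq-heat}
\mathcal K_t(h)\lesssim(1+t)^{-d/2}\big(\|h\|_s^2+\|h\|_{L^1_xL^2_v}^2\big).
\end{equation}
Then~\eqref{eq-mode} and~\eqref{eq-F} give~\eqref{eq-volterra} with~$K(t)=(1+t)^{-d/2}$ and~$\cN_0(t)=\mathcal K_t(g^0)$. The choice~$\phi(t)=(1+t)^{d/2}$, together with~\eqref{eq-heat} for~$h=g^0$, proves~(iii).

For~(ii), we may assume that~$g^0\ne0$ and~$\mathcal M<\infty$, and we set~$t_*=1+\mathcal M/\|g^0\|_s^2$. We use the fractional Hardy inequality~\cite{Herbst}: for~$0\le a<\frac d2$,
\[\int_{\R^d}|\xi|^{-2a}|\hat h(\xi)|^2\dd\xi\le C_{a,d}\int_{\R^d}|x|^{2a}|h(x)|^2\dd x.\]
It applies with~$a=2\epsilon$. Since~$e^{-c\Lambda t}\lesssim t^{-2\epsilon}(1+|\xi|^{-4\epsilon})$ and~$2\epsilon\le1$, this inequality and H\"older's give
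\[\cN_0(t)\lesssim t^{-2\epsilon}\Big(\|g^0\|_s^2+\int_{\R^d\times\Sp}|x|^{4\epsilon}(g^0)^2\dd x\dd v\Big)\lesssim t^{-2\epsilon}\big(\|g^0\|_s^2+\mathcal M^{2\epsilon}\|g^0\|_s^{2-4\epsilon}\big)\lesssim\Big(\frac{t_*}t\Big)^{2\epsilon}\|g^0\|_s^2.\]
We also have~$\cN_0(t)\le\|g^0\|_s^2$. Hence~$\phi\,\cN_0\lesssim\|g^0\|_s^2$ for~$\phi(t)=(1+t/t_*)^{2\epsilon}$. As~$t_*\ge1$ and~$2\epsilon\le\frac d2$, this weight satisfies~$\phi(t)\le\phi(r)(1+t-r)^{d/2}$. So~\eqref{eq-absorb} applies and gives~(ii), which completes the proof of Theorem~\ref{thm-stability}.\qed

\appendix
\section{Two weighted inequalities on the sphere}\label{sec-appendix}

Inequalities of the first type below are standard in the study of enhanced dissipation, see for instance~\cite{CZDGV}. The second one replaces the lemma on spherical harmonics in the appendix of~\cite{BF}.

\begin{lemma}\label{lem-sphere}
Let~$e\in\Sp$, $\omega(v)=|\Pv e|$ and~$0<\kappa<\min(1,\frac{d-1}2)$. Uniformly in~$h\in(0,1]$,
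\begin{align}
\|u\|&\lesssim h\|\nabla_vu\|+h^{-1}\|\omega u\|,\label{eq-uncertainty}\\
|\J[u]|&\lesssim h^\kappa\big(\|u\|+h^{-1}\|\omega u\|\big).\label{eq-moment}
\end{align}
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem-sphere}}]
Let~$z=v\cdot e$, so that~$|\nabla_vz|^2=\omega^2=1-z^2$ and~$\nabla_v\cdot(z\nabla_vz)=d\,\omega^2-(d-1)$. Integrating this identity against~$|u|^2$, we find
\[(d-1)\|u\|^2\le d\,\|\omega u\|^2+2\|\omega u\|\,\|\nabla_vu\|,\]
and~\eqref{eq-uncertainty} follows by Young's inequality.

Next,~$\|\omega^{-\kappa}\|^2$ is a multiple of~$\int_0^\pi(\sin\vartheta)^{d-2-2\kappa}\dd\vartheta$, which is finite because~$2\kappa<d-1$. Therefore~$|\J[u]|\le\int_\Sp|u|\dd v\lesssim\|\omega^\kappa u\|$. We conclude with~$\omega^\kappa\le h^\kappa(1+\omega/h)$.
\end{proof}

\end{document}
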